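\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
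\newcommand{\sW}{\mathcal W}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ul}{Ul}

\title{The stable classification of Ulrich bundles on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Ulrich bundles on a smooth complete intersection $X$ are classified, up to stabilization and rational deformation, by their classes in $K_0(X)$, and that every class with the right Hilbert polynomial occurs stably. In particular, their Chern characters and the powers of the hyperplane class span the rational Chow ring of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a smooth complete intersection $X\subset\PP=\PP^N$ of dimension $n\ge1$, cut out by forms $f_1,\dots,f_c$ of degrees $d_i\ge2$. We assume that the characteristic of $k$ is zero or greater than every $d_i$. Herzog, Ulrich and Backelin \cite{HUB} proved that $X$ carries an Ulrich bundle. On a quadric the Ulrich bundles are the sums of spinor bundles \cite{Kn}, and on an intersection of two quadrics they come from vector bundles on a curve \cite{ES25,JLM}. Here we classify them on every $X$, up to stabilization and rational deformation, and find that they account for all algebraic cycles on $X$.

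A vector bundle $\sE$ on $X$ is \emph{Ulrich} if $H^*(\sE(-j))=0$ for $1\le j\le n$; we allow $\sE=0$. When $X$ is a hypersurface $V(f)$, such a bundle is the cokernel of a matrix of linear forms whose determinant is a power of $f$ \cite{Bea,ES03}. The class of an Ulrich bundle lies in the subgroup
\[
K_0(X)^\circ=\{\alpha\in K_0(X)\mid \chi(\alpha(-j))=0\text{ for }1\le j\le n\}
\]
of the Grothendieck group. Two Ulrich bundles are \emph{rational deformations} of each other, written $\sE\sim\sE'$, if they are joined by a chain of families of Ulrich bundles parametrized by open subsets of $\Aone$. The equivalence classes form a monoid under direct sum, whose group completion we denote by $\Ul(X)$.

\begin{theorem}\label{classification}
The natural map $\Ul(X)\to K_0(X)^\circ$ is an isomorphism. In other words:
\begin{enumerate}
\item every class in $K_0(X)^\circ$ is a difference of classes of Ulrich bundles;
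\item two Ulrich bundles $\sE,\sE'$ have the same class in $K_0(X)$ if and only if $\sE\oplus\sF\sim\sE'\oplus\sF$ for some Ulrich bundle $\sF$.
\end{enumerate}
\end{theorem}

In part (1) it is enough to subtract copies of a single bundle. Write $H$ for the hyperplane class.

\begin{theorem}\label{existence}
There is a nonzero Ulrich bundle $\sU_X$ with $\ch\sU_X\in\QQ[H]$ that has the following property. For every $\alpha\in K_0(X)^\circ$ and all $m\gg0$, the class $\alpha+m[\sU_X]$ is the class of an Ulrich bundle.
\end{theorem}

\begin{corollary}\label{cycles}
For every $z\in\CH^*(X)_\QQ$ there are an integer $a>0$ and an Ulrich bundle $\sE$ such that $\ch\sE-az\in\QQ[H]$.
\end{corollary}

Thus the Hodge conjecture for a smooth complex complete intersection is equivalent to the statement that every Hodge class is, modulo powers of $H$, a rational multiple of the Chern character of an Ulrich bundle. We also show that the connected components of the moduli of Ulrich bundles correspond, stably, to the classes in $K_0(X)^\circ$ modulo algebraic equivalence (Theorem~\ref{components}).

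The proofs pass between the derived categories of:
\begin{enumerate}
\item[(i)] sheaves on $X$;
\item[(ii)] equivariant sheaves on the cover $Y_f\to\PP$ defined by $y_i^{d_i}=f_i$;
\item[(iii)] equivariant sheaves on the nilpotent cover $Y_0\to\PP$ defined by $y_i^{d_i}=0$.
\end{enumerate}
The first is a retract of the second. Tensoring with a linear matrix factorization $\sU$ takes (iii) to (ii). The main point is that $\sU$ can be chosen with $\sU^\vee\otimes\sU$ unipotent. This reduces a vanishing statement in (ii) to one in (iii), where an extra grading allows an induction.

All our results are stable ones. We obtain no bound on $m$ or on the minimal rank, and we leave the following open.

\begin{question}
Can $\sF$ in Theorem~\ref{classification} be taken to be a sum of copies of $\sU_X$? When can the bundles of Theorem~\ref{existence} be chosen indecomposable?
\end{question}

In Section~\ref{sec:covers} we set up (ii) and (iii) and construct $\sU$. In Section~\ref{sec:vanishing} we prove the vanishing theorem. Section~\ref{sec:weights}, which concerns only triangulated categories, turns such a vanishing theorem into an exact sequence of Grothendieck groups. These are combined in Section~\ref{sec:Ulrich} to prove Theorems~\ref{classification} and~\ref{existence}. Section~\ref{sec:cycles} contains the applications.

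\subsection*{Historical remarks}
The tensor product twisted by a root of unity, and the module $\sU$ built with it, come from the theory of generalized Clifford algebras; see Childs \cite{Chi}, Backelin--Herzog \cite{BH} and \cite{HUB}. The product is studied further in \cite{ST}, and the relation of such factorizations to root stacks in \cite{LS}.

Chern classes of Ulrich bundles have been studied mainly in low dimension, for example on del Pezzo surfaces \cite{CH,CKM}. For intersections of two quadrics in $\PP^{2g+1}$, Eisenbud and Schreyer \cite{ES25} found the minimal rank and conjectured the list of all ranks. Jung, Lee and Moon \cite{JLM} proved the conjecture and described the moduli spaces. For arbitrary complete intersections, Dhillon, Ramanathan and Visscher \cite{DRV} used $K_0$ to obstruct ranks, and Lopez and Takahashi \cite{LT} found related divisibility conditions. Our theorems cannot hold for all smooth varieties, since Anghel \cite{Ang} has found polarized surfaces without Ulrich bundles.

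Section~\ref{sec:weights} borrows from Bondarko's weight structures \cite{Bon} and from silting theory \cite{AI}, where Lemma~\ref{weights} is known. It is close in spirit to the localization sequence of Neeman and Ranicki \cite{NR}.

\section{Sheaves on cyclic covers \emph{via} matrix factorizations}\label{sec:covers}

Until Section~\ref{sec:cycles}, $k$ may be any infinite field of the allowed characteristic that contains a primitive $d_i$-th root of unity $\zeta_i$ for each $i$. In the definition of $\sim$ we then take fibers over $k$-points. Theorems~\ref{classification} and~\ref{existence} will be proved in this generality.

Let $\Gamma=\prod_i\ZZ/d_i$, with generators $e_i$. For a sequence $g=(g_1,\dots,g_c)$ of forms of degrees $d_i$, possibly zero, let $Y_g\subset\PP^{N+c}$ be defined by the equations $y_i^{d_i}=g_i$. It is the relative spectrum of the $\sO_\PP$-algebra
\[
\sA_g=\bigoplus_{0\le a_i<d_i}\sO(-|a|)\,y^a,
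\]
which we grade by $\deg y_i=e_i$. Let $\sC_g$ be the category of coherent $\Gamma$-graded $\sA_g$-modules, and put $D_g=D^b(\sC_g)$. A module is a graded sheaf $\sE$ on $\PP$ with commuting maps $y_i\colon\sE_\gamma\to\sE_{\gamma+e_i}(1)$ such that $y_i^{d_i}=g_i$.

We call a module \emph{linear} if its underlying sheaf is a trivial bundle. The $y_i$ are then matrices of linear forms. Kernels and cokernels of maps of linear modules are linear.

For a sheaf or complex $\sG$ on $\PP$ we write $\sG\sh\gamma$ for $\sG$ placed in degree $\gamma$. With $y_i=0$ it is an object of $D_0$. The exact functor $\Ind=\sA_g\otimes_\sO-$ is left adjoint to the functor that forgets the $y_i$, so
\begin{equation}\label{ind}
\Hom_{D_g}(\Ind\sG\sh\gamma,F)=\Hom_{D^b(\PP)}(\sG,F_\gamma).
\end{equation}

Let $K_i$ be multiplication by $\zeta_i^{\gamma_i}$ in degree $\gamma$. For $\sE\in\sC_g$ and $\sF\in\sC_{g'}$ we let $y_i$ act on $\sE\otimes_\sO\sF$ by
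\[
y_i\otimes1+K_i\otimes y_i.
\]
These operators commute for different $i$. The two summands commute up to the factor $\zeta_i$, so the $d_i$-th power of their sum is $g_i+g_i'$ by the quantum binomial formula. We obtain an associative product $\otimes\colon\sC_g\times\sC_{g'}\to\sC_{g+g'}$ with unit $\sO\sh0$.

If $\sV\in\sC_g$ is linear, we let $y_i$ act on the graded dual $\sV^\vee$ by the transpose of $-K_i^{-1}y_i$. Since $(K_i^{-1}y_i)^{d_i}=(-1)^{d_i+1}g_i$, we have $\sV^\vee\in\sC_{-g}$. The usual maps
\[
\sV^\vee\otimes\sV\to\sO\sh0\qquad\text{and}\qquad\sO\sh0\to\sV\otimes\sV^\vee
\]
commute with the $y_i$; this amounts to $-K_i^{-1}y_i+K_i^{-1}y_i=0$ and $y_i-K_iK_i^{-1}y_i=0$. Hence the exact functor $\sV^\vee\otimes-$ is left adjoint to the exact functor $\sV\otimes-$.

A module in $\sC_0$ is \emph{unipotent} if it has a finite filtration with quotients of the form $\sO\sh\gamma$.

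\begin{proposition}\label{U}
There are nonzero linear modules $\sU\in\sC_f$ and $\sU^\vee\in\sC_{-f}$, dual as graded bundles, such that:
\begin{enumerate}
\item $\sU^\vee\otimes-$ is left adjoint to $\sU\otimes-$, with the usual unit and counit on underlying sheaves;
\item the rank of $\sU_\gamma$ is independent of $\gamma$;
\item $\sU^\vee\otimes\sU$ is unipotent.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $d_i!$ is invertible in $k$, each $f_i$ is a nonempty sum of terms $a\ell^{d_i}$, with $a\in k$ and $\ell$ a nonzero linear form. To such a term attach the linear module $\sV$ with basis $v_0,\dots,v_{d_i-1}$, where $\deg v_j=je_i$, and
\[
y_iv_j=\ell v_{j+1}\quad(j<d_i-1),\qquad y_iv_{d_i-1}=a\ell v_0.
\]
The other $y$'s act as zero. Let $\sV_1,\dots,\sV_s$ be the modules attached to all the terms of all the $f_i$, and put
\[
\sU=\sV_1\otimes\cdots\otimes\sV_s,\qquad\sU^\vee=\sV_s^\vee\otimes\cdots\otimes\sV_1^\vee.
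\]
Composing the adjunctions gives (1), and (2) holds because every $i$ occurs.

For $\sV$ as above, $y_i$ acts on $\sV^\vee\otimes\sO\sh\gamma\otimes\sV\in\sC_0$ as $\ell\nu$, where $\nu$ is a constant homogeneous matrix, and the other $y$'s act as zero. From $y_i^{d_i}=0$ we see that $\nu$ is nilpotent, so this module is unipotent. Therefore the exact functor $\sV^\vee\otimes-\otimes\sV$ preserves unipotent modules, and (3) follows by induction.
\end{proof}

\section{A vanishing theorem on the nilpotent cover}\label{sec:vanishing}

For $E\in D_g$ and $(j,\gamma)\in J:=\{1,\dots,N\}\times\Gamma$, put
\[
\Phi^q_{j,\gamma}(E)=H^{j+q}(\PP,E_\gamma(-j)).
\]
We regard $\Phi^q(E)$ as a $J$-graded vector space, and use the same notation without $\gamma$ for complexes on $\PP$. Write $\Omega_j=\Omega_\PP^j(j)$. By Bott's formula $\Phi^*(\sO)=0$, while for $1\le j\le N$ the space $\Phi^*(\Omega_j\sh\gamma)$ is one-dimensional and equals $\Phi^0_{j,\gamma}(\Omega_j\sh\gamma)$.

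We use Beilinson's theorem \cite{Bei} in the following form: every $\sG\in D^b(\PP)$ is an iterated extension of the complexes $R\Gamma(\sG(-j))\otimes\Omega_j[j]$ for $0\le j\le N$. In particular, if $E\in D_g$ and $\Phi^*(E)=0$, then the cohomology modules of $E$ are linear.

\begin{lemma}\label{W}
Let $\sW$ be the class of $\sG\in D^b(\PP)$ with $\Phi^q(\sG)=0$ for $q<0$.
\begin{enumerate}
\item Every $\sG\in\sW$ is an iterated extension of shifts of $\sO$ and of complexes $\sO(i)[-i-q]$ with $1\le i\le N$ and $q\ge0$.
\item For such $i,q$ and every $m\ge1$ we have $\sO(i-m)[1-i-q]\in\sW$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Beilinson's theorem $\sG$ is built from shifts of $\sO$ and the $\Omega_j[-q]$ with $q\ge0$. Now (1) follows from the Koszul sequences
\[
0\to\Omega_j\to\Lambda^jV\otimes\sO\to\Lambda^{j-1}V\otimes\sO(1)\to\cdots\to\sO(j)\to0,
\]
where $V=H^0(\sO(1))$.

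In (2) we may take $q=0$. The group $\Phi_j^p$ is $H^{j+p+1-i}(\sO(i-m-j))$. If it is a nonzero $H^0$, then $j\le i-m$ and $p=i-j-1\ge0$. If it is a nonzero $H^N$, then $p=(N-j)+(i-1)\ge0$.
\end{proof}

Let $\sN_0\subset D_0$ be the thick subcategory generated by the $\sO\sh\gamma$.

\begin{theorem}\label{vanishing}
In the Verdier quotient $D_0/\sN_0$ we have
\[
\Hom(\Omega_i\sh\gamma,\Omega_j\sh\delta[q])=0\qquad\text{for all }(i,\gamma),(j,\delta)\in J\text{ and }q>0.
\]
\end{theorem}

\begin{proof}
The algebra $\sA_0$ is graded by $\ZZ\times\Gamma$, with $\deg y_i=(1,e_i)$. We call the first coordinate the \emph{level}. Let $\widetilde D$ be the bounded derived category of coherent modules with this finer grading, and let $\{l\}$ denote the shift of level.

Iterating the surjection $\Ind E\to E$ resolves $E\in\widetilde D$ by induced objects. If $E$ lies in levels $\ge l$, then the $m$-th syzygy $E^{(m)}$ lies in levels $\ge l+m$. Given $F$ and $q$, there are no nonzero maps $E^{(m)}[m]\to F[q]$ once $m$ is large, for reasons of cohomological degree. Hence \eqref{ind} and its analogue in $\widetilde D$ give the following.
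\begin{enumerate}
\item[(a)] $\Hom^*_{\widetilde D}(E,F)$ is finite-dimensional. It is zero if all the levels of $E$ are greater than all those of $F$.
\item[(b)] If $a,b\in\ZZ\times\Gamma$ have the same level, then $\Hom^*_{\widetilde D}(\sO\sh a,\sO\sh b)$ is $k$ for $a=b$ and zero otherwise.
\item[(c)] Forgetting the level gives $\Hom_{D_0}(E,F)=\bigoplus_l\Hom_{\widetilde D}(E\{l\},F)$.
\end{enumerate}

Let $F_0$ be $\Omega_j\sh\delta$ placed in level $0$. Define $F_m\to F_{m+1}$ by taking the cone of the evaluation map
\[
\bigoplus_{a\text{ of level }-m}\Hom^*_{\widetilde D}(\sO\sh a,F_m)\otimes\sO\sh a\longrightarrow F_m.
\]
By (a), (b) and induction, $\Hom^*_{\widetilde D}(\sO\sh a,F_m)=0$ whenever $a$ has level $>-m$. So the cohomological functor
\[
T(E)=\varinjlim_m\Hom_{\widetilde D}(E,F_m[1])
\]
vanishes on all shifts of all the $\sO\sh a$.

We claim that $T(\sG\sh a)=0$ for every $\sG\in\sW$ and every $a$. If $a$ has positive level this follows from (a), and we proceed by descending induction on the level. By Lemma~\ref{W}(1) we may assume that $\sG=\sO(h)[-h-p]$ with $1\le h\le N$ and $p\ge0$. Consider the triangle
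\[
\Ind\sG\sh a\longrightarrow\sG\sh a\longrightarrow E'.
\]
Here $E'$ is an iterated extension of objects $\sO(h-m)[1-h-p]\sh{a'}$, where the level of $a'$ exceeds that of $a$ by $m\ge1$. Thus $T(E')=0$ by Lemma~\ref{W}(2) and induction. Since $\sO(-h)$ has no cohomology, we also have
\[
T(\Ind\sG\sh a)=\varinjlim_mH^{h+p+1}((F_m)_a(-h))=H^{h+p+1}((F_0)_a(-h))=0.
\]
This proves the claim.

By (c), the functor $T_0=\varinjlim_m\Hom_{D_0}(-,F_m[1])$ vanishes on $\sN_0$ and on $E=\Omega_i\sh\gamma[1-q]$. A morphism $E\to F_0[1]$ in $D_0/\sN_0$ is a fraction $\phi s^{-1}$, where $s\colon E''\to E$ has its cone in $\sN_0$. Then $T_0(E'')=0$, so $\phi$ is annihilated by some $F_0[1]\to F_m[1]$. The latter map is invertible in $D_0/\sN_0$, so $\phi$ is zero there.
\end{proof}

Let $\sN\subset D_f$ be the thick subcategory generated by the linear modules $\sU\otimes\sO\sh\gamma$. The functors $\Phi^q$ vanish on $\sN$ and on $\sN_0$, so they are defined on the quotients. For $(j,\gamma)\in J$ put $G_{j,\gamma}=\sU\otimes\Omega_j\sh\gamma$.

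\begin{corollary}\label{full}
Let $G,G'$ be two of the $G_{j,\gamma}$. Then $\Phi^q(G)=0$ for $q\ne0$. In $D_f/\sN$ we have $\Hom(G,G'[q])=0$ for $q>0$, and every graded linear map $\Phi^0(G)\to\Phi^0(G')$ is induced by a morphism $G\to G'$.
\end{corollary}

\begin{proof}
With $U=H^0(\sU)$ we have $\Phi^q(\sU\otimes-)=U\otimes\Phi^q(-)$, which gives the first assertion. The functor $\sU\otimes-$ takes $\sN_0$ into $\sN$, and $\sU^\vee\otimes-$ takes $\sN$ into $\sN_0$ by Proposition~\ref{U}(3). So the adjunction descends to the quotients. Writing $G=\sU\otimes B$ and $G'=\sU\otimes B'$, we get
\[
\Hom_{D_f/\sN}(G,G'[q])=\Hom_{D_0/\sN_0}(\sU^\vee\otimes\sU\otimes B,B'[q]).
\]
For $q=0$, the functor $\Phi^0$ turns this into the usual adjunction between $U^\vee\otimes-$ and $U\otimes-$.

The module $\sU^\vee\otimes\sU\otimes B$ is an iterated extension of modules $\Omega_i\sh\gamma$. By Theorem~\ref{vanishing} it is their direct sum in $D_0/\sN_0$, and the vanishing follows. Finally, every graded map $\Phi^0(\Omega_i\sh\gamma)\to\Phi^0(\Omega_j\sh\delta)$ is induced by a morphism: it is zero unless $(i,\gamma)=(j,\delta)$, and then it is a scalar.
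\end{proof}

\section{Grothendieck groups from weight filtrations}\label{sec:weights}

In this section $\sD$ is an essentially small triangulated category and $I$ is a finite set. We are given a cohomological functor $\Phi^0$ from $\sD$ to finite-dimensional $I$-graded vector spaces, and we put $\Phi^q(E)=\Phi^0(E[q])$. Let $\sK$ be the thick subcategory on which $\Phi^*$ vanishes. We assume that there are a thick subcategory $\sN\subset\sK$ and a set of objects $G$ generating $\sD/\sN$ as a thick subcategory, such that:
\begin{enumerate}
\item[(A)] $\Phi^q(G)=0$ for $q\ne0$;
\item[(B)] $\Hom_{\sD/\sN}(G,G'[q])=0$ for $q>0$;
\item[(C)] every graded map $\Phi^0(G)\to\Phi^0(G')$ is induced by a morphism in $\sD/\sN$.
\end{enumerate}
These hypotheses are preserved on passing to the opposite category and to dual vector spaces. They imply that each $\Phi^*(E)$ is finite-dimensional, so there is an Euler characteristic $\chi\colon K_0(\sD)\to\ZZ^I$.

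Call a morphism of $\sD$ an \emph{equivalence} if its cone lies in $\sK$. Let $\overline K_0(\sK)$ be the quotient of $K_0(\sK)$ by the relations $[\cone\phi]=[\cone\psi]$, where $\phi$ and $\psi$ are equivalences with the same source and the same target.

\begin{theorem}\label{exact}
The sequence $0\to\overline K_0(\sK)\to K_0(\sD)\xrightarrow{\ \chi\ }\ZZ^I$ is exact.
\end{theorem}

We need three lemmas. Let $\sP\subset\sD/\sN$ consist of the direct summands of finite sums of generators; it also satisfies (A)--(C). Write $\mathcal X*\mathcal Y$ for the class of objects $E$ that fit in a triangle $X\to E\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. For $a\le b$ put
\[
\sP_{a,b}=\sP[a]*\sP[a+1]*\cdots*\sP[b].
\]

\begin{lemma}\label{weights}
Each $\sP_{a,b}$ is closed under extensions, and every object of $\sD/\sN$ lies in some $\sP_{a,b}$.
\end{lemma}

\begin{proof}
By (B), the extensions in $\sP[b]*\sP[a]$ split when $a\le b$. So the factors of an iterated extension can be put in increasing order, which gives the first assertion. The union of the $\sP_{a,b}$ is thus a triangulated subcategory, and it remains to show that $\sP_{a,b}$ is closed under direct summands.

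We use induction on $b-a$, the case $a=b$ being clear. Take a triangle $P[a]\to E\oplus F\to M$ with $P\in\sP$ and $M\in\sP_{a+1,b}$. Let $E',F'$ be the cones of the components $P[a]\to E$ and $P[a]\to F$. The octahedral axiom for $P[a]\to P[a]\oplus P[a]\to E\oplus F$, where the first map is the diagonal, gives a triangle $M\to E'\oplus F'\to P[a+1]$. By induction $E'\in\sP_{a+1,b}$, and so $E\in\sP_{a,b}$.
\end{proof}

Let $\sD^{[a,b]}\subset\sD$ consist of the objects with $\Phi^q=0$ for $q\notin[a,b]$, and put $\sH=\sD^{[0,0]}$.

\begin{lemma}\label{lifting}
Suppose that $\Phi^q(E)=0$ for $q<0$ and $\Phi^q(F)=0$ for $q>0$.
\begin{enumerate}
\item There are morphisms $E\to Q'$ and $Q\to F$ in $\sD$, with $Q,Q'\in\sH$, that are respectively injective and surjective on $\Phi^0$.
\item Every graded map $\Phi^0(E)\to\Phi^0(F)$ is induced by a morphism in $\sD/\sK$.
\end{enumerate}
\end{lemma}

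\begin{proof}
Working in $\sD/\sN$, suppose that $F\in\sP_{a,b}$ with $a<0<b$. Take a triangle
\[
F'[-1]\xrightarrow{\ \partial\ }P[a]\longrightarrow F\longrightarrow F'
\]
with $P\in\sP$ and $F'\in\sP_{a+1,b}$. Since $\Phi^{-a}(F)=0$, the map $\partial$ is surjective on $\Phi^{-a}$. The filtration of $F'$ provides a map $P_1[a]\to F'[-1]$, with $P_1\in\sP$, that is also surjective on $\Phi^{-a}$. By (C) there is thus a map $s\colon P[a]\to F'[-1]$ such that $\partial s$ induces the identity on $\Phi^*$. The octahedral axiom gives a triangle
\[
\cone(\partial s)\longrightarrow F\longrightarrow\cone(s)[1].
\]
Its first term is in $\sK$. Its last term lies in $F'*P[a+2]\subset\sP_{a+1,b}$.

Repeating this step, we see that $F$ is isomorphic in $\sD/\sK$ to an object of $\sP_{0,b}$. Hence there is a morphism $P\to F$ in $\sD/\sK$, with $P\in\sP$, that is surjective on $\Phi^0$. Dually there is a morphism $E\to P'$ that is injective on $\Phi^0$. Writing these morphisms as fractions gives (1). Every graded map $\Phi^0(E)\to\Phi^0(F)$ factors through a graded map $\Phi^0(P')\to\Phi^0(P)$, so (C) gives (2).
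\end{proof}

Define $K_0(\sD^{[a,b]})$ by means of the triangles whose three terms lie in $\sD^{[a,b]}$.

\begin{lemma}\label{heart}
The map $K_0(\sH)\to K_0(\sD)$ is an isomorphism.
\end{lemma}

\begin{proof}
The category $\sD$ is the union of the $\sD^{[a,b]}$. By duality it suffices to construct an inverse $\sigma$ to $K_0(\sD^{[a,b-1]})\to K_0(\sD^{[a,b]})$ when $a<b$.

Let $E\in\sD^{[a,b]}$. Lemma~\ref{lifting}(1) gives a map $Q[-b]\to E$ that is surjective on $\Phi^b$. So there is a triangle $E\to E'\to E''$ with $E',E''\in\sD^{[a,b-1]}$, and we put $\sigma(E)=[E']-[E'']$. If $E\to F'\to F''$ is another such triangle, then the cone $M$ of $E''[-1]\to E\to F'$ lies in triangles $F'\to M\to E''$ and $E'\to M\to F''$. Thus $\sigma(E)$ is well defined.

Now let $E_1\to E\to E_2$ be a triangle in $\sD^{[a,b]}$, and let $M$ be the cone of $E_1\to E\to E'$. The triangles $E_2\to M\to E''$ and $E_1\to E'\to M$ show that $M\in\sD^{[a,b-1]}$, and that
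\[
\sigma(E_1)+\sigma(E_2)=([E']-[M])+([M]-[E''])=\sigma(E).
\]
So $\sigma$ is a homomorphism, and it is clearly the required inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
For an equivalence $\phi$, let $\kappa(\phi)\in\overline K_0(\sK)$ be the class of its cone. This is additive under composition. Hence it extends to the isomorphisms of $\sD/\sK$, by the rule $\kappa(\phi s^{-1})=\kappa(\phi)-\kappa(s)$. Any two isomorphisms $E\to F$ have a common denominator $s$. By the definition of $\overline K_0(\sK)$ they give the same element, which we call $\kappa(E,F)$. It maps to $[F]-[E]\in K_0(\sD)$, it is additive for direct sums, and it satisfies $\kappa(E,F)+\kappa(F,F')=\kappa(E,F')$.

Let $S$ be the Grothendieck group of $\sH$ with respect to direct sums, and let $S^\circ$ be the kernel of $\chi$ on $S$. By Lemma~\ref{lifting}(2), objects $Q,Q'\in\sH$ with $\chi(Q)=\chi(Q')$ are isomorphic in $\sD/\sK$. So $[Q']-[Q]\mapsto\kappa(Q,Q')$ defines a homomorphism $S^\circ\to\overline K_0(\sK)$.

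Let $Q_1\to Q_2\to Q_3$ be a triangle in $\sH$. Apply Lemma~\ref{lifting}(2) to a section of $\Phi^0(Q_2)\to\Phi^0(Q_3)$. We obtain a morphism $Q\to Q_2$ in $\sD$ such that $Q\to Q_2\to Q_3$ is an equivalence. By the octahedral axiom, $Q_1\oplus Q\to Q_2$ has the same cone as this composite. Therefore
\[
\kappa(Q_1\oplus Q,Q_2)=\kappa(Q_1\oplus Q,Q_1\oplus Q_3),
\]
that is, $\kappa(Q_1\oplus Q_3,Q_2)=0$. By Lemma~\ref{heart}, our homomorphism descends to $\ker\chi\subset K_0(\sD)$. It is a right inverse of $\overline K_0(\sK)\to\ker\chi$ by construction. It is a left inverse because $\kappa(0,Z)=[Z]$ for $Z\in\sK$.
\end{proof}

\section{Ulrich bundles from modules on the cover}\label{sec:Ulrich}

Let $\sK_X\subset D^b(X)$ consist of the complexes $Z$ with $H^*(Z(-j))=0$ for $1\le j\le n$. Choose a finite linear projection $\pi\colon X\to\PP^n$. By Beilinson's theorem, $Z\in\sK_X$ if and only if $\pi_*Z$ is a sum of shifts of $\sO_{\PP^n}$. A sheaf with trivial direct image is maximal Cohen--Macaulay, hence locally free on $X$. It follows that the cohomology sheaves $h^q(Z)$ are Ulrich bundles, and that Ulrich bundles are closed under kernels, cokernels and extensions.

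Scaling the class of an extension of Ulrich bundles deforms it rationally to the direct sum. Hence
\[
\lambda(Z)=\sum_q(-1)^q[h^q(Z)]\in\Ul(X)
\]
is additive on triangles in $\sK_X$. The map $\Ul(X)\to K_0(X)$ is well defined by the homotopy invariance of $K_0$, and it sends $\lambda(Z)$ to $[Z]$.

\begin{lemma}\label{homotopy}
If two morphisms $\phi_0,\phi_1\colon E\to F$ in $D^b(X)$ have cones in $\sK_X$, then $\lambda(\cone\phi_0)=\lambda(\cone\phi_1)$.
\end{lemma}

\begin{proof}
Put $\phi_s=(1-s)\phi_0+s\phi_1$. Let $T\subset\Aone$ be the open set where $H^*(\phi_s(-j))$ is an isomorphism for $1\le j\le n$; it contains $0$ and $1$. Let $Z$ be the cone of $\phi_s$ on $X\times T$. Beilinson's theorem over $T$ shows that $(\pi\times1)_*h^q(Z)=\sO_{\PP^n}\boxtimes M^q$ for a coherent sheaf $M^q$ on $T$.

Let $\sT^q\subset h^q(Z)$ be the $\sO_T$-torsion subsheaf and let $\sF^q$ be the quotient. Their direct images correspond to the torsion subsheaf and the locally free quotient of $M^q$. So $\sF^q$ is a flat family of Ulrich bundles, and the direct image of $\sT^q$ on $X$ is an Ulrich bundle. The derived fiber of $\sT^q$ at a $k$-point of $T$ is the cone of an endomorphism of that bundle, so $\lambda$ vanishes on it. Thus $\lambda(\cone\phi_s)=\sum_q(-1)^q[\sF^q_s]$, which does not depend on $s$.
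\end{proof}

The variety $X$ is cut out of $Y_f$ by the regular sequence $y_1,\dots,y_c$. Define
\[
\iota\colon D^b(X)\to D_f\qquad\text{and}\qquad r\colon D_f\to D^b(X)
\]
as follows. The functor $\iota$ is the direct image, placed in degree $0\in\Gamma$, and $r(E)$ is the degree $0$ part of $\sO_X\otimes^L_{\sA_f}E$. Let $\sD\subset D_f$ be the thick subcategory generated by $\sN$ and the $G_{j,\gamma}$, and put
\[
J'=\{(j,\gamma)\in J\mid\gamma\ne0\text{ or }j\le n\}.
\]
Let $\sK'\subset\sD$ be the subcategory on which $\Phi^*_{j,\gamma}$ vanishes for all $(j,\gamma)\in J'$.

\begin{proposition}\label{retract}
We have $r\iota\cong\mathrm{id}$, $\iota(D^b(X))\subset\sD$, $\iota(\sK_X)\subset\sK'$ and $r(\sK')\subset\sK_X$. If $\sE\in\sC_f$ is linear, then $r(\sE)$ is an Ulrich bundle.
\end{proposition}

\begin{proof}
As a complex on $\PP$, the object $r(E)$ is the degree $0$ part of the Koszul complex of $y_1,\dots,y_c$ on $E$. Its terms are
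\[
E_{-e_S}(-|S|),\qquad S\subset\{1,\dots,c\},\quad e_S=\textstyle\sum_{i\in S}e_i.
\]
Since $d_i\ge2$, we have $e_S\ne0$ for $S\ne\emptyset$. So the natural map $r\iota(F)\to F$ is an isomorphism.

If $1\le j\le n$, then $j+|S|\le N$ and $(j+|S|,-e_S)\in J'$. Hence $r(E)\in\sK_X$ whenever $E$ is linear or lies in $\sK'$. A linear module $\sE$ is maximal Cohen--Macaulay on $Y_f$, so the $y_i$ form a regular sequence on it, and $r(\sE)$ is a sheaf.

It remains to prove $\iota(D^b(X))\subset\sD$, since $\iota(\sK_X)\subset\sK'$ then follows from the definitions. The module $\sA_0(j)$ is an iterated extension of line bundles $\sO(l)\sh\gamma$, so $\sU\otimes\sA_0(j)\in\sD$ by Beilinson's theorem. Consider the map of $\sA_f$-modules
\[
\Ind\sU(j)\longrightarrow\sU\otimes\sA_0(j),\qquad y^a\otimes u\longmapsto y^a(u\otimes1).
\]
The element $y^a(u\otimes1)$ equals $K^au\otimes y^a$ plus terms involving $y^b$ with $|b|<|a|$. So the map is an isomorphism, and its summands $\Ind\sO(j)\sh\gamma$ lie in $\sD$ for all $j$ and $\gamma$.

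Now let $\sF$ be a vector bundle on $X$. Resolve $\iota\sF$ by finite sums of these modules, and stop at step $m$. This gives a triangle $P\to\iota\sF\to M[m+1]$ with $P\in\sD$ and $M\in\sC_f$. Locally $\iota\sF$ has projective dimension at most $c$, so $\Ext^{m+1}(\iota\sF,M)=0$ for $m\ge N+c$. Hence $\iota\sF$ is a summand of $P$. Vector bundles generate $D^b(X)$, which finishes the proof.
\end{proof}

By Corollary~\ref{full}, Theorem~\ref{exact} applies to $\sD$ and the components of $\Phi^0$ indexed by any subset $I\subset J$. We use $I=J'$ for the classification, and $I=J$ to control the stabilization.

\begin{proof}[Proof of Theorem~\ref{classification}]
Take $I=J'$. If $\alpha\in K_0(X)^\circ$, then $\iota\alpha\in K_0(\sD)$ has Euler characteristic zero in $\ZZ^{J'}$. By Theorem~\ref{exact} it is the class of some $Z\in\sK'$. Then $\alpha=[rZ]$ is the image of $\lambda(rZ)\in\Ul(X)$. This proves surjectivity.

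By Proposition~\ref{retract} and Lemma~\ref{homotopy}, $\lambda\circ r$ induces a homomorphism $\overline K_0(\sK')\to\Ul(X)$. Let $\sE,\sE'$ be Ulrich bundles with the same class in $K_0(X)$. Then $\iota\sE,\iota\sE'\in\sK'$ have the same class in $K_0(\sD)$, hence in $\overline K_0(\sK')$ by Theorem~\ref{exact}. Applying $\lambda\circ r$ gives $[\sE]=[\sE']$ in $\Ul(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Put
\[
\sU_X=\sU/(y_1,\dots,y_c)\sU=\bigoplus_\gamma r(\sU\otimes\sO\sh\gamma).
\]
This is an Ulrich bundle. The sheaf $\sU/(f_1,\dots,f_c)\sU$ is a trivial bundle on $X$. It has a filtration with quotients $\sU_X(-|a|)$, one for each monomial $y^a$ with $0\le a_i<d_i$. So $\sU_X\ne0$ and
\[
\ch\sU_X=\rk\sU\cdot\prod_i\bigl(1+e^{-H}+\cdots+e^{-(d_i-1)H}\bigr)^{-1}.
\]

We first show that if $\sE\in\sC_f$ is linear, then $m[\sU_X]-[r\sE]$ is the class of an Ulrich bundle for some $m$. The module $W=\sU^\vee\otimes\sE\in\sC_0$ is linear, and by Proposition~\ref{U}(2) all its components have the same rank $m$. The unit of the adjunction gives an exact sequence of linear modules
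\[
0\to\sE\to\sU\otimes W\to\sE'\to0.
\]
Replacing each $y_i$ by $sy_i$ on $W$ gives a family $W_s\in\sC_0$ over $\Aone$, with $W_1=W$ and $W_0=\bigoplus_\gamma\sO\sh\gamma^m$. Hence
\[
[r\sE]+[r\sE']=[r(\sU\otimes W_1)]=[r(\sU\otimes W_0)]=m[\sU_X].
\]

Next let $\beta\in K_0(X)$ have Hilbert polynomial zero. Theorem~\ref{exact} with $I=J$ shows that $\iota\beta$ is the class of a complex $Z$ with $\Phi^*(Z)=0$. The cohomology modules of $Z$ are linear. Applying $r$, we get $\beta=[r\sE_+]-[r\sE_-]$ for linear modules $\sE_\pm$. By the previous paragraph, the theorem holds for $\beta$.

Finally let $\alpha\in K_0(X)^\circ$. By Theorem~\ref{classification} we can write $\alpha=[\sF_+]-[\sF_-]$ with $\sF_\pm$ Ulrich. Put $a=\rk\sU_X$ and $b=\rk\sF_-$. The class $\beta=b[\sU_X]-a[\sF_-]$ has rank zero, so its Hilbert polynomial has degree less than $n$. This polynomial has $n$ roots, so it is zero. Thus $\beta+m[\sU_X]=[\sF]$ for some $m$ and some Ulrich bundle $\sF$, and
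\[
\alpha+(b+m)[\sU_X]=[\sF_+\oplus\sF_-^{\,a-1}\oplus\sF].
\]
Adding copies of $\sU_X$ gives all larger multiples.
\end{proof}

\section{Algebraic cycles and components of the moduli}\label{sec:cycles}

From now on $k$ is again algebraically closed.

\begin{proof}[Proof of Corollary~\ref{cycles}]
The Chern character identifies $K_0(X)_\QQ$ with $\CH^*(X)_\QQ$. The Hilbert polynomials of the $\sO_X(j)$ span the polynomials of degree at most $n$. So there are an integer $a>0$ and a class $\beta\in K_0(X)$, with Hilbert polynomial zero, such that $\ch\beta-az\in\QQ[H]$. Apply Theorem~\ref{existence} to $\beta$.
\end{proof}

Two classes in $K_0(X)$ are \emph{algebraically equivalent} if they differ by a sum of elements $\beta_t-\beta_{t'}$, where $t,t'$ are points of a smooth connected curve $T$ and $\beta\in K_0(X\times T)$. One may take $T$ projective. Write $\sE\approx\sE'$ if two Ulrich bundles lie in the same connected component of the moduli stack of Ulrich bundles. Equivalently, they are joined by a chain of families of Ulrich bundles over smooth connected curves.

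\begin{theorem}\label{components}
Two Ulrich bundles $\sE,\sE'$ have algebraically equivalent classes if and only if $\sE\oplus\sF\approx\sE'\oplus\sF$ for some Ulrich bundle $\sF$. Hence the group completion of the monoid of connected components is $K_0(X)^\circ$ modulo algebraic equivalence.
\end{theorem}

\begin{proof}
The condition is clearly sufficient. For the converse, consider an element $\beta_t-\beta_{t'}$ with $T$ projective. After subtracting a constant family we may assume that the fibers of $\beta$ have Hilbert polynomial zero. Apply Theorem~\ref{classification}(1) over the function field $k(T)$ and spread out. We obtain a nonempty open set $T'\subset T$ and families $\sV,\sV'$ of Ulrich bundles such that $\beta=[\sV]-[\sV']$ on $X\times T'$.

The divisor $t-t'$ is linearly equivalent to a divisor $\sum_i(t_i-t_i')$ supported in $T'$. Hence $\beta_t-\beta_{t'}=[\sG]-[\sG']$, where
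\[
\sG=\bigoplus_i\bigl(\sV_{t_i}\oplus\sV'_{t_i'}\bigr)\ \approx\ \sG'=\bigoplus_i\bigl(\sV_{t_i'}\oplus\sV'_{t_i}\bigr).
\]

If $[\sE]$ and $[\sE']$ are algebraically equivalent, then by taking direct sums we get $[\sE]-[\sE']=[\sG]-[\sG']$ for some Ulrich bundles $\sG\approx\sG'$. Theorem~\ref{classification}(2) provides an Ulrich bundle $\sF'$ with
\[
\sE\oplus\sG'\oplus\sF'\ \sim\ \sE'\oplus\sG\oplus\sF'\ \approx\ \sE'\oplus\sG'\oplus\sF'.
\]
The last assertion now follows from Theorem~\ref{classification}(1).
\end{proof}

\begin{example}
Let $X$ be a very general complex quintic threefold. By Griffiths \cite{Gri}, it contains lines $L,L'$ such that no nonzero multiple of the homologically trivial cycle $L-L'$ is algebraically equivalent to zero. Fix $M\ge1$. For $m\gg0$ the classes
\[
j\bigl([\sO_L]-[\sO_{L'}]\bigr)+m[\sU_X],\qquad1\le j\le M,
\]
are classes of Ulrich bundles. These bundles have the same rank and the same Chern classes in cohomology, but they lie in $M$ different connected components. They remain in different components after adding any Ulrich bundle.
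\end{example}

\begin{remark}
The ranks of the classes in $K_0(X)^\circ$ are the multiples of the integer $o_X$ of \cite{DRV}. The ranks of Ulrich bundles are closed under addition, so Theorem~\ref{classification}(1) shows that all large multiples of $o_X$ occur. Stabilization cannot be avoided. On an intersection of two quadrics in $\PP^{2g+1}$ with $g\ge2$ even, in characteristic zero, $K_0(X)^\circ$ contains a class of rank $2^{g-2}$ by \cite{JLM}. No Ulrich bundle has this rank by \cite{ES25}.
\end{remark}

\begin{thebibliography}{HUB91}

\bibitem[AI12]{AI}
T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. \textbf{85} (2012), 633--668.

\bibitem[Ang26]{Ang}
C.~Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem[BH89]{BH}
J.~Backelin and J.~Herzog, \emph{On Ulrich-modules over hypersurface rings}, in: \emph{Commutative algebra} (Berkeley, 1987), Springer, 1989, pp.~63--68.

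\bibitem[Bea00]{Bea}
A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[Bei78]{Bei}
A.~A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[Bon10]{Bon}
M.~V.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem[CH12]{CH}
M.~Casanellas and R.~Hartshorne, \emph{Stable Ulrich bundles}, with an appendix by F.~Geiss and F.-O.~Schreyer, Internat. J. Math. \textbf{23} (2012), 1250083.

\bibitem[Chi78]{Chi}
L.~N.~Childs, \emph{Linearizing of $n$-ic forms and generalized Clifford algebras}, Linear Multilinear Algebra \textbf{5} (1978), 267--278.

\bibitem[CKM13]{CKM}
E.~Coskun, R.~S.~Kulkarni, and Y.~Mustopa, \emph{The geometry of Ulrich bundles on del Pezzo surfaces}, J. Algebra \textbf{375} (2013), 280--301.

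\bibitem[DRV26]{DRV}
A.~Dhillon, B.~Ramanathan, and J.~Visscher, \emph{A K-theory obstruction to ranks of Ulrich bundles}, arXiv:2612.10140.

\bibitem[ES03]{ES03}
D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[ES25]{ES25}
D.~Eisenbud and F.-O.~Schreyer, \emph{Hyperelliptic curves and Ulrich sheaves on the complete intersection of two quadrics}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2025), Article 21.

\bibitem[Gri69]{Gri}
P.~A.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem[HUB91]{HUB}
J.~Herzog, B.~Ulrich, and J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

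\bibitem[JLM26]{JLM}
J.~Jung, K.-S.~Lee, and H.-B.~Moon, \emph{Ulrich bundles on intersections of two quadrics}, arXiv:2609.09596.

\bibitem[Kn\"o87]{Kn}
H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem[LS26]{LS}
A.~Lehmann and N.~Sibilla, \emph{An Orlov theorem for matrix factorizations with multiple factors}, arXiv:2605.01641.

\bibitem[LT26]{LT}
A.~F.~Lopez and Y.~Takahashi, \emph{A lower bound on the Ulrich complexity of some complete intersections}, arXiv:2612.13195.

\bibitem[NR04]{NR}
A.~Neeman and A.~Ranicki, \emph{Noncommutative localisation in algebraic K-theory I}, Geom. Topol. \textbf{8} (2004), 1385--1425.

\bibitem[ST24]{ST}
R.~Sheng and T.~Tribone, \emph{Tensor products of $d$-fold matrix factorizations}, arXiv:2407.05072.

\end{thebibliography}
\end{document}
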